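\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\core}{C_0^\infty(\Omega)}
\newcommand{\Lip}{\mathrm{Lip}_c(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{A sharp form of the ground state alternative\\ for the $p$-Laplacian with potential term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $Q(u)=\int_\Omega(|\nabla u|^p+V|u|^p)\dx$ is nonnegative on $\core$, where $\Omega\subseteq\R^d$ is a domain, $1<p<\infty$ and $V\in L^\infty_\loc(\Omega)$. We show that for some positive continuous $W$ the first two minimax levels of $Q$ in $L^p(W\dx)$ satisfy $\lambda_1<\lambda_2$, and that for every such $W$
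$$Q(u)\ge\lambda_1\int_\Omega W|u|^p\dx+(\lambda_2-\lambda_1)\min_{t\in\R}\int_\Omega W\,D(u,tv)\dx .$$
Here $v$ is the principal eigenfunction, and $D$ depends only on $p$ and is given by a first-order ordinary differential equation. The cases $\lambda_1>0$ and $\lambda_1=0$ are the two branches of the ground state alternative of Pinchover and Tintarev. The remainder is the best possible for every $p$: in every domain, equality can be approached with any prescribed compactly supported distribution of $u/v$. The inequality also holds for general local and nonlocal energies, and the whole alternative extends to the fractional $p$-Laplacian.
\end{abstract}

\section{Introduction}

A nonnegative functional of $p$-Laplace type either dominates a weighted $L^p$ norm or has a ground state, and in the second case it dominates such a norm after a correction of rank one. This alternative is due to Pinchover and Tintarev \cite{PT1,PT}. It has since been carried over to wider classes of coefficients and potentials, and to graphs (see \cite{F,HPR,LP,PP,PR}). These results are qualitative: they do not say how much energy it costs to move away from the ground state. Our aim is to replace the alternative by a single inequality whose remainder term is the best possible for each $p$.

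Let $\Omega\subseteq\R^d$, $d\ge2$, be a domain, and let $1<p<\infty$ and $V\in L^\infty_\loc(\Omega)$. We set $m:=\max\{2,p\}$, and consider the functional
\begin{equation}\label{Q}
Q(u):=\int_\Omega(|\nabla u|^p+V|u|^p)\dx
\end{equation}
together with the equation
\begin{equation}\label{eq}
-\Delta_ph+Vh^{p-1}=0\quad\text{in }\Omega .
\end{equation}

\begin{definition}
A positive $h\in C^1(\Omega)$ is a \emph{positive solution} (resp.\ \emph{supersolution}) of \eqref{eq} if
$$\Lambda_h(\varphi):=\int_\Omega(|\nabla h|^{p-2}\nabla h\cdot\nabla\varphi+Vh^{p-1}\varphi)\dx$$
is zero (resp.\ nonnegative) for all $0\le\varphi\in\core$. A \emph{weight} is a positive continuous function on $\Omega$. The functional $Q$ has a \emph{weighted spectral gap} if $Q(u)\ge\int W|u|^p\dx$ on $\core$ for some weight $W$. A \emph{ground state} is a positive function which is the $L^p_\loc$ limit of nonnegative $u_k\in\core$ with $Q(u_k)\to0$.
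\end{definition}

By \cite[Theorem 1.6]{PT}, a nonnegative $Q$ has either a weighted spectral gap or a ground state $v$. The second case occurs exactly when \eqref{eq} has only one positive supersolution, up to a constant factor. Then $v$ solves \eqref{eq}, and there is a weight $W$ such that for each $\psi\in\core$ with $\int\psi v\dx\ne0$ and some $C=C(\psi)$,
\begin{equation}\label{Poinc}
C^{-1}\int_\Omega W|u|^p\dx\le Q(u)+C\Big|\int_\Omega\psi u\dx\Big|^p\qquad\forall u\in\core .
\end{equation}

\begin{definition}\label{levels}
Given a weight $W$, let $\|u\|^p:=\int_\Omega W|u|^p\dx$ and $N_\lambda:=\{u\in\core: Q(u)<\lambda\|u\|^p\}$. We set
\begin{align*}
\lambda_1&:=\inf\{\lambda: N_\lambda\neq\emptyset\},\\
\lambda_2&:=\inf\{\lambda: N_\lambda\text{ contains a polygonal path from some }u\text{ to }-u\}.
\end{align*}
\end{definition}

Clearly $\lambda_1\le\lambda_2<\infty$. When $\Omega$ and $V$ are bounded and $W=1$, these are the first two Dirichlet eigenvalues, by the mountain pass characterization of the second one \cite{CFG,CR}.

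\begin{definition}\label{defD}
For real numbers or vectors $a,b$ let
$$R(a,b):=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b,$$
and for $(s,y)\in\R^2\setminus\{0\}$ let
$$q(s,y):=\max\{z\ge0:\ R(y\alpha,z)\le R(s\alpha,1)\ \text{ for all }\alpha\in\R\}.$$
Let $\Phi:\R\to\R$ be the solution of
\begin{equation}\label{ODE}
\Phi'(s)=q(s,\Phi(s)),\qquad\Phi(1)=0,
\end{equation}
which is maximal for $s\ge1$ and minimal for $s\le1$. We set
$$D(a,b):=|b\,\Phi(a/b)|^p\quad(b\ne0),\qquad D(a,0):=|a|^p .$$
\end{definition}

Equation \eqref{ODE} is homogeneous, so it is solved by a quadrature. We shall see that $D$ is well defined and continuous, and that
\begin{equation}\label{Dsize}
D(a,b)\asymp|a-b|^m(|a|+|b|)^{p-m}.
\end{equation}
Here and below, $\asymp$ denotes two-sided bounds with constants depending only on $p$. For $p=2$ we have $q=1$ and $D(a,b)=(a-b)^2$.

Our main results are the following two theorems.

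\begin{theorem}\label{main}
Assume that $Q\ge0$ on $\core$.
\begin{itemize}
\item[(a)] There exists a weight $W$ for which $\lambda_1<\lambda_2$.
\end{itemize}
For every such weight the following assertions hold.
\begin{itemize}
\item[(b)] All sequences $0\le v_k\in\core$ with $\|v_k\|=1$ and $Q(v_k)\to\lambda_1$ converge in $L^p(W\dx)$ to the same function $v$, which is a positive solution of $-\Delta_pv+Vv^{p-1}=\lambda_1Wv^{p-1}$.
\item[(c)] For every positive supersolution $h$ of \eqref{eq} there is $\tau>0$ such that
$$\int_\Omega\min\Big\{1,\Big|\frac{\tau h}{v}-1\Big|^m\Big\}\,Wv^p\dx\le C(p)\,\frac{\lambda_1}{\lambda_2}\,.$$
\item[(d)] For all $u\in\core$,
\begin{equation}\label{sharp}
Q(u)\ge\lambda_1\int_\Omega W|u|^p\dx+(\lambda_2-\lambda_1)\min_{t\in\R}\int_\Omega W\,D(u,tv)\dx .
\end{equation}
\end{itemize}
\end{theorem}

The last integral in \eqref{sharp} equals $\int D(s,t)\dd\nu(s)$, where $\nu$ is the distribution of $u/v$ under the probability measure $Wv^p\dx$. No better bound in terms of $\nu$ exists.

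\begin{theorem}\label{opt}
Let $\Omega\subseteq\R^d$ be any domain, and let $\nu$ be any compactly supported probability measure on $\R$. Then there exist functionals $Q_k$ of the form \eqref{Q} with continuous potentials, weights $W_k$ with $0=\lambda_1^{(k)}<\lambda_2^{(k)}$, and functions $u_k\in\core$ with the following properties. If $v_k$ is the normalized ground state of $Q_k$, then the functions $u_k/v_k$ are uniformly bounded, their distributions under $W_kv_k^p\dx$ converge weakly to $\nu$, and
$$\lim_{k\to\infty}\frac{Q_k(u_k)}{\lambda_2^{(k)}}=\min_{t\in\R}\int_\R D(s,t)\dd\nu(s).$$
\end{theorem}

\begin{corollary}\label{largest}
Let $\tilde D\ge0$ be a continuous, even, $p$-homogeneous function on $\R^2$ which vanishes exactly on the diagonal. In a given domain, \eqref{sharp} holds with $\tilde D$ in place of $D$ for all $V$ and $W$ as in Theorem~\ref{main} if and only if $\tilde D\le D$. In particular, the largest $S$ for which
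$$Q(u)\ge\lambda_1\|u\|^p+S(\lambda_2-\lambda_1)\min_{t\in\R}\|u-tv\|^p$$
always holds is $S_p=\inf_{s\ne1}|\Phi(s)/(s-1)|^p$. One has $S_p=0$ for $p<2$, $S_2=1$, and $0<S_p\le p2^{1-p}<1$ for $p>2$.
\end{corollary}

Theorem~\ref{main} contains all four parts of \cite[Theorem 1.6]{PT}, and it identifies the weights allowed in \eqref{Poinc} as those with $\lambda_2>0$ (Corollary~\ref{alt}). For $p=2$, inequality \eqref{sharp} is the familiar consequence of the spectral theorem.

For $p\ne2$ the closest earlier results concern the first eigenfunction of the Dirichlet $p$-Laplacian. Fleckinger-Pell\'e and Tak\'a\v c \cite{FT} obtained a remainder with an unspecified constant for $p>2$ (see also \cite{BK} and its references). Explicit constants, depending on the domain, were recently given by Yessirkegenov and Zhangirbayev \cite{YZ1,YZ2}, and the best local constant for the gradient distance is studied in \cite{loc}. In \cite{YZ1} and in the work of Chen and Hauer \cite{CH}, lower bounds for the energy deficit are used to bound $\lambda_2-\lambda_1$ from below on convex domains. Inequality \eqref{sharp} goes in the opposite direction. To our knowledge, the optimal remainder was not known for any $p\ne2$. Optimality refers here to the class of all potentials and weights; an individual functional may admit a better estimate.

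The paper is organized as follows. Section~\ref{sec:D} recalls the Picone identity and constructs $D$. In Section~\ref{sec:energy} we prove a substitute for the triangle inequality, which fails for $Q^{1/p}$ in general, and deduce \eqref{sharp} for a large class of local and nonlocal functionals. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{opt} in Section~\ref{sec:opt}. Section~\ref{sec:frac} extends the alternative to the fractional $p$-Laplacian, and Section~\ref{sec:open} lists two questions.

\section{Picone identity and the function $D$}\label{sec:D}

We denote by $\Lip$ the space of Lipschitz functions with compact support in $\Omega$. If $0<h\in C^1(\Omega)$ and $w\in\Lip$, then expanding $\nabla(h|w|^p)$ gives the Picone identity \cite{AH} in the form
\begin{equation}\label{picone}
Q(hw)=\int_\Omega R(w\nabla h,h\nabla w)\dx+\Lambda_h(h|w|^p).
\end{equation}
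We shall use the following theorem of Allegretto--Piepenbrink type.

\begin{theorem}[{\cite[Theorem 2.3]{PT}}]\label{AP}
The functional \eqref{Q} is nonnegative on $\core$ if and only if \eqref{eq} has a positive solution.
\end{theorem}

We have $R(ca,cb)=|c|^pR(a,b)$ for real $c$, and by \cite[proof of Lemma~2.2]{PTT},
\begin{equation}\label{R0}
R(a,b)\asymp|b|^2(|a|+|b|)^{p-2}.
\end{equation}
Thus $R(a,b)$ is comparable to the larger (if $p\ge2$) or the smaller (if $p\le2$) of $|a|^{p-2}|b|^2$ and $|b|^p$. It follows that, with $\kappa:=p\min\{1,p-1\}$,
\begin{align}
|b|^p&\le\delta|a|^p+C_\delta R(a,b)&&(\delta>0),\label{R1}\\
R(a,b+b')&\le C\big(R(a,b)+R(a,b')\big),\label{R2}\\
R(a,\pm|\theta|^{p-1}b)&\le C|\theta|^{\kappa}R(\theta a,b)&&(|\theta|\le1).\label{R3}
\end{align}
The function $\rho(k):=R(a,kb)$, $k\ge0$, is convex and vanishes at $0$. By \eqref{R0}, $\rho(k)\le k\rho'(k)\le\rho(2k)\le p_0\rho(k)$ for some $p_0=p_0(p)$. Hence
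\begin{equation}\label{R4}
kR(a,b)\le R(a,kb)\le k^{p_0}R(a,b)\qquad(k\ge1),
\end{equation}
and by homogeneity,
\begin{equation}\label{R5}
R(la,kb)=(1+o(1))R(a,b)\quad\text{as }k,l\to1,\text{ uniformly in }a,b.
\end{equation}

\begin{lemma}\label{lemq}
The function $q$ is continuous on $\R^2\setminus\{0\}$. It satisfies $0\le q\le1$, $q(cs,cy)=q(s,y)$ for $c\ne0$, and
\begin{equation}\label{qsize}
q(s,y)\asymp\min\{1,|s/y|^{(p-2)/2}\}.
\end{equation}
Moreover, $q(1,1)=1$, and $q(1,r)>r$ for $0<r<1$.
\end{lemma}

\begin{proof}
We may assume that $p\neq2$. The numbers $z$ allowed in the definition of $q$ form a closed interval containing $0$, and the choice $\alpha=0$ shows that $q\le1$. The homogeneity and $q(1,1)=1$ are then clear. Letting $\alpha\to\infty$ and using \eqref{R0}, we get the upper bound in \eqref{qsize}. Conversely, if $z$ is $c$ times the right hand side of \eqref{qsize} and $z>0$, then $z^2|y\alpha|^{p-2}\le c^2|s\alpha|^{p-2}$ and $z^p\le c^p$. So $z$ is allowed when $c=c(p)$ is small. For $0<r<1$ and $k=r^{-p/p_0}$, \eqref{R4} gives $R(r\alpha,kr)=r^pR(\alpha,k)\le R(\alpha,1)$. Hence $q(1,r)\ge kr>r$.

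The allowed triples $(s,y,z)$ form a closed set, so $q$ is upper semicontinuous. To prove lower semicontinuity, let $0<z<q(s_0,y_0)$. If $s_0y_0\ne0$, then $z$ remains allowed near $(s_0,y_0)$ by \eqref{R4} and \eqref{R5}. Otherwise, by \eqref{qsize}, either $p>2$ and $y_0=0$, or $p<2$ and $s_0=0$. In both cases \eqref{R0} provides $L$ such that $R(y\alpha,1)\le R(s\alpha,1)$ for all $|\alpha|\ge L$ and all $(s,y)$ near $(s_0,y_0)$. For $|\alpha|\le L$ the strict inequality $R(y_0\alpha,z)<R(s_0\alpha,1)$ persists near $(s_0,y_0)$ by uniform continuity.
\end{proof}

\begin{lemma}\label{lemPhi}
The function $\Phi\in C^1(\R)$ exists, is nondecreasing, and vanishes only at $1$. As $|s|\to\infty$, both $\Phi(s)/s$ and $\Phi'(s)$ tend to $1$. The function $D$ is continuous and satisfies \eqref{Dsize}.
\end{lemma}

\begin{proof}
A scalar equation with a bounded continuous right hand side has maximal and minimal solutions through each point, and the maximal one dominates all subsolutions to the right of that point \cite[Chapter III]{H}. This defines $\Phi$ on $(0,\infty)$.

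Near $(1,0)$ we have $q(s,y)\asymp|y|^{1-p/m}$. Each of the functions $Y(\tau)=\pm\Phi(1\pm\tau)$ is the maximal solution of $Y'=q(1\pm\tau,\pm Y)$, $Y(0)=0$. For small $c>0$ and small $\tau\ge0$, the function $c\tau^{m/p}$ is a subsolution, while $(Y^{p/m})'\le C$. Therefore $|\Phi(s)|^p\asymp|s-1|^m$ near $s=1$. Since $\Phi$ is nondecreasing, its graph over $s<1$ lies in the half-plane $y<0$, where $q$ is continuous. So $\Phi$ continues as a minimal solution to all $s\le0$.

For $s>1$ and for $s<0$, the ratio $r=\Phi(s)/s$ is positive and satisfies
$$\frac{\mathrm dr}{\mathrm d\log|s|}=q(1,r)-r .$$
The right hand side is continuous, positive for $0<r<1$, and negative for $r>1$. Hence $r\to1$ as $|s|\to\infty$, and $\Phi'=q(1,r)\to1$. The assertions about $D$ follow by homogeneity.
\end{proof}

For any measure $\mu$, the integral $\int D(u,w)\dd\mu$ is thus continuous on $L^p(\mu)\times L^p(\mu)$. By \eqref{Dsize}, and H\"older's inequality when $p<2$, the norm of $L^p(\mu)$ satisfies
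\begin{equation}\label{Dnorm}
\int D(u,w)\dd\mu\ge c(p)\,\|u-w\|^m(\|u\|+\|w\|)^{p-m}.
\end{equation}
In particular, the minimum in \eqref{sharp} is attained, and the minimizers stay bounded when $\|u\|$ does.

\section{Energy inequality}\label{sec:energy}

Inequality \eqref{sharp} needs no ellipticity, regularity or compactness. In this section we let
\begin{equation}\label{Qgen}
Q(u):=\int_\Omega|A(x)\nabla u|^p\dx+\iint_{\Omega\times\Omega}|u(x)-u(y)|^p\dd J+\int_\Omega|u|^p\dd\mathcal V .
\end{equation}
Here $A$ is a $d\times d$ matrix with entries in $L^p_\loc(\Omega)$, and $\mathcal V$ is a difference of two nonnegative Radon measures. The nonnegative symmetric Borel measure $J$ integrates $\min\{1,|x-y|^p\}$ over $\omega\times\Omega$ for all $\omega\Subset\Omega$. This class includes fractional $p$-Laplacians and locally summable weighted graphs. We let $\|\cdot\|$ be the norm of $L^p(\mu)$, where $\mu$ is any nonnegative Radon measure on $\Omega$, and we keep Definition~\ref{levels}.

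If $u\in\Lip$, then $Q(|u|)\le Q(u)$. By dominated convergence, the values of $Q$ on the mollifications of $u$ tend to $Q(u)$.

\begin{theorem}\label{general}
Let $Q$ be of the form \eqref{Qgen}, and assume that $-\infty<\lambda_1<\lambda_2<\infty$. Then all sequences $0\le v_k\in\Lip$ with $\|v_k\|=1$ and $Q(v_k)\to\lambda_1$ converge in $L^p(\mu)$ to the same function $v$, and
$$Q(u)\ge\lambda_1\|u\|^p+(\lambda_2-\lambda_1)\min_{t\in\R}\int_\Omega D(u,tv)\dd\mu\qquad\forall u\in\Lip .$$
\end{theorem}

A nonnegative quadratic form satisfies $Q(u-w)\le(1+\eps)Q(u)+(1+\eps^{-1})Q(w)$. The next lemma recovers this for all $p$, with a nonlinear difference $f(u,w)$ in place of $u-w$. We pair $f$ with a second function chosen so that the potential terms cancel, as they do in the hidden convexity argument of \cite{DS} (see also \cite{BF}).

\begin{lemma}\label{triangle}
For every $\eps>0$ there exist $K>0$ and an odd Lipschitz function $f:\R^2\to\R$ with $|f|^p\ge D$, such that every nonnegative functional of the form \eqref{Qgen} satisfies
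\begin{equation}\label{tri}
Q(f(u,w))\le(1+\eps)Q(u)+KQ(w)\qquad\forall u,w\in\Lip .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Take $\eta\in C_0^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and let
$$H(s):=s+\eta(s/S)(\Phi(s)-s).$$
Then $H=\Phi$ for $|s|\le S$, and $H(s)=s$ for $|s|\ge2S$. By Lemma~\ref{lemPhi}, $H(s)/s$ and $H'(s)$ tend to $1$ uniformly in $|s|\ge S$ as $S\to\infty$. We use \eqref{ODE} for $|s|\le S$ and \eqref{R5} for $|s|\ge S$ to fix $S$ such that $(1+\eps)|H|^p\ge|\Phi|^p$ and
\begin{equation}\label{H}
R(H(s)\alpha,H'(s)\beta)\le(1+\eps)R(s\alpha,\beta)\qquad\forall s,\alpha,\beta\in\R .
\end{equation}
For large $K$ let $X(s):=\big(K+(1+2\eps)|s|^p-|H(s)|^p\big)^{1/p}>0$. With $\theta_1:=s/X$ and $\theta_2:=H/X$ we have
$$X'=(1+2\eps)|\theta_1|^{p-2}\theta_1-|\theta_2|^{p-2}\theta_2H' .$$
As $K\to\infty$, $\theta_1$ and $\theta_2$ tend to zero uniformly in $|s|\le2S$. By \eqref{R2}, \eqref{R3} and \eqref{H} we can therefore fix $K$ such that for $|s|\le2S$ and all $\alpha,\beta$,
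\begin{equation}\label{X}
R(X\alpha,X'\beta)\le C|\theta_1|^\kappa R(s\alpha,\beta)+C|\theta_2|^\kappa R(H\alpha,H'\beta)\le\eps R(s\alpha,\beta).
\end{equation}

\textbf{Step 2.} Let $\mathcal N(a,b):=(1+2\eps)|a|^p+K|b|^p$, and define
$$f(a,b):=bH(a/b),\qquad f(a,0):=a,\qquad g:=(\mathcal N-|f|^p)^{1/p}.$$
Both functions are positively homogeneous of degree one and of class $C^1$ away from the origin; $f$ is odd and $g$ is even. We claim that
\begin{equation}\label{contr}
|f(z)-f(z')|^p+|g(z)-g(z')|^p\le\mathcal N(z-z')\qquad\forall z,z'\in\R^2 .
\end{equation}
By the mean value inequality, it suffices to show that
\begin{equation}\label{inf}
|\nabla f(z)\cdot\zeta|^p+|\nabla g(z)\cdot\zeta|^p\le\mathcal N(\zeta)\qquad(z\ne0,\ \zeta\in\R^2).
\end{equation}
In the region $|a|>2S|b|$ we have $f=a$, and $g$ is the norm $(2\eps|a|^p+K|b|^p)^{1/p}$. There \eqref{inf} follows from the triangle inequality for this norm.

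Otherwise we may assume that $z=(s,1)$ with $|s|\le2S$. Write $\zeta=(s\alpha+\beta,\alpha)$. Then $\nabla f\cdot\zeta=H\alpha+H'\beta$ and $\nabla g\cdot\zeta=X\alpha+X'\beta$. Every $G\in C^1(\R)$ satisfies
$$|G\alpha+G'\beta|^p=R(G\alpha,G'\beta)+|G|^p|\alpha|^p+(|G|^p)'\,|\alpha|^{p-2}\alpha\beta .$$
Apply this with $G=H$, $X$, $s$ and $1$. The last two terms are linear in $|G|^p$, and $|H|^p+X^p=(1+2\eps)|s|^p+K$. So these terms cancel in \eqref{inf}, which becomes
$$R(H\alpha,H'\beta)+R(X\alpha,X'\beta)\le(1+2\eps)R(s\alpha,\beta).$$
This is the sum of \eqref{H} and \eqref{X}.

\textbf{Step 3.} We assert that
\begin{equation}\label{par}
Q(f(u,w))+Q(g(u,w))\le(1+2\eps)Q(u)+KQ(w).
\end{equation}
The potential terms on the two sides are equal, and the nonlocal terms are compared by \eqref{contr}. At almost every point the four Lipschitz functions in \eqref{par} are differentiable, and \eqref{contr} passes to their derivatives in each direction. Since $|A\xi|^p=c(d,p)\int_{S^{d-1}}|\xi\cdot A^Te|^p\dd e$, this gives the inequality for the local terms.

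Now drop the nonnegative term $Q(g(u,w))$, multiply $f$ by $(1+\eps)^{1/p}$, and rename $\eps$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Replacing $\mathcal V$ by $\mathcal V-\lambda_1\mu$, we may assume that $\lambda_1=0$. Then $Q\ge0$ on $\Lip$. Fix $\eps>0$, and take $f$ and $K$ from Lemma~\ref{triangle}.

\textbf{Step 1.} We claim that for all $u,w\in\Lip$ there are $a,b$ with $a^2+b^2=1$ such that
\begin{equation}\label{two}
\lambda_2\int D(au,bw)\dd\mu\le(1+\eps)|a|^pQ(u)+K|b|^pQ(w).
\end{equation}
Suppose not, and put $u_\theta:=f(u\cos\theta,w\sin\theta)$ for $0\le\theta\le\pi$. Then $u_\pi=-u_0$. By compactness of the circle and Lemma~\ref{triangle}, there is $\delta>0$ such that
$$Q(u_\theta)-\lambda_2\|u_\theta\|^p\le-\delta\qquad(0\le\theta\le\pi).$$
The functions $u_\theta$ are supported in a fixed compact set and depend continuously on $\theta$ in the supremum norm. The functional $Q-\lambda_2\|\cdot\|^p$ is the sum of a convex functional and of $\int|u|^p\dd(\mathcal V-\lambda_2\mu)$. The latter is uniformly continuous in the supremum norm on bounded sets of functions with a common compact support.

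Take a sufficiently fine partition $\{\theta_j\}$ of $[0,\pi]$, and mollify all $u_{\theta_j}$ with the same sufficiently narrow kernel. On the polygonal path with these vertices we then have $Q-\lambda_2\|\cdot\|^p\le-\delta/2$. This path has opposite endpoints and lies in $N_\lambda$ for some $\lambda<\lambda_2$, a contradiction.

\textbf{Step 2.} Let $u,w\ge0$ and $\|u\|=\|w\|=1$. If $|a|\ge|b|$, then $|a|-|b|\le\big\||a|u-|b|w\big\|$, and therefore
$$|a|\,\|u-w\|\le2\big\||a|u-|b|w\big\|\le2\|au-bw\|.$$
The case $|b|\ge|a|$ is symmetric. So \eqref{two} and \eqref{Dnorm} give
$$\lambda_2\|u-w\|^m\le C\big(Q(u)+Q(w)\big).$$
Hence all nonnegative normalized minimizing sequences are Cauchy and have the same limit $v$.

\textbf{Step 3.} Apply \eqref{two} to an arbitrary $u$ and to $w=v_k$, and pass to a subsequence along which the points $(a_k,b_k)$ converge to some $(a,b)$. We obtain
$$\lambda_2\int D(au,bv)\dd\mu\le(1+\eps)|a|^pQ(u).$$
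Here $a\ne0$, because $\int D(0,v)\dd\mu>0$. Dividing by $|a|^p$, we get $\lambda_2\min_t\int D(u,tv)\dd\mu\le(1+\eps)Q(u)$. It remains to let $\eps\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We return to a nonnegative functional of the form \eqref{Q}. The next lemma is essentially contained in \cite{PT}. We give a direct proof.

\begin{lemma}\label{local}
Let $0\le\psi\in\core$, $\psi\ne0$. For every $\omega\Subset\Omega$ there is $C_\omega$ such that
\begin{equation}\label{locest}
\int_\omega|u|^p\dx\le C_\omega\Big(Q(u)+\Big|\int_\Omega\psi u\dx\Big|^p\Big)\qquad\forall u\in\core .
\end{equation}
Consequently, $\int W_0|u|^p\dx\le Q(u)+|\int\psi u\dx|^p$ on $\core$ for some weight $W_0$.
\end{lemma}

\begin{proof}
We may assume that $\omega$ is a smooth domain containing $\supp\psi$. Let $h$ be a positive solution (Theorem~\ref{AP}), and let $w=u/h$. By \eqref{picone} and \eqref{R1},
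\begin{equation}\label{grad}
\int_\omega|\nabla w|^p\dx\le\delta\int_\omega|w|^p\dx+C_{\delta,\omega}\,Q(u)\qquad\forall\delta>0 .
\end{equation}
Since $\int\psi h\dx>0$, the Poincar\'e inequality gives
$$\int_\omega|w|^p\dx\le C\int_\omega|\nabla w|^p\dx+C\Big|\int\psi hw\dx\Big|^p .$$
Taking $\delta$ small, we obtain \eqref{locest}. Finally, as in \cite[Lemma 3.1]{PT}, let $\{\chi_j\}$ be a locally finite partition of unity with $\supp\chi_j\subset\omega_j\Subset\Omega$, and put $W_0:=\sum_{j\ge1}2^{-j}C_{\omega_j}^{-1}\chi_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a weight $W$ we write $Q_1:=Q-\lambda_1\|\cdot\|^p$. This is again a nonnegative functional of the form \eqref{Q}.

(a) Fix $\psi$ and $W_0$ as in Lemma~\ref{local}, and let $W$ be any weight such that $W/W_0\to0$ at infinity in $\Omega$. Choose $\delta>0$ with $\delta\lambda_1\le1/2$, and then $\omega\Subset\Omega$ with $W\le\delta W_0$ outside $\omega$. If $\int\psi u\dx=0$, then \eqref{locest}, applied to $Q_1$, gives
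$$\|u\|^p\le CQ_1(u)+\delta Q(u)\le(C+\delta)Q_1(u)+\tfrac12\|u\|^p .$$
Every path from a function to its negative meets the hyperplane $\int\psi u\dx=0$. Hence $\lambda_2-\lambda_1\ge1/(2C+2\delta)>0$.

Now let $W$ be any weight with $\lambda_1<\lambda_2$. Part (d) and the convergence in (b) follow from Theorem~\ref{general}.

(b) Let $h_1$ be a positive solution for the functional $Q_1$. By \eqref{grad}, applied to $Q_1$ with arbitrarily small $\delta$, we have $\nabla(v_k/h_1)\to0$ in $L^p_\loc(\Omega)$. Thus $v$ is a constant multiple of $h_1$, and the constant is positive since $\|v\|=1$.

(c) For every positive supersolution $h$,
\begin{equation}\label{trunc}
Q(\min\{u,h\})\le Q(u)\qquad(0\le u\in\Lip),
\end{equation}
because neither term in \eqref{picone} increases when $w=u/h$ is replaced by $\min\{w,1\}$.

Let $\mathrm d\pi:=Wv^p\dx$. Choose $\tau$ so that $1$ is a median of $\tau h/v$ with respect to $\pi$, and put $y:=\min\{2,\tau h/v\}$. We apply Theorem~\ref{general} to $\min\{2v_k,\tau h\}$, use \eqref{trunc}, and let $k\to\infty$. For some $t\in\R$ this gives
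$$(\lambda_2-\lambda_1)\int D(y,t)\dd\pi\le2^p\lambda_1 .$$
Let $t'$ be the point of $[0,2]$ nearest to $t$. By \eqref{Dsize}, $D(y,t)\ge c(p)|y-t'|^m$. Since $1$ is a median of $y$, we also have $|1-t'|^m\le2\int|y-t'|^m\dd\pi$. Therefore $I:=\int|y-1|^m\dd\pi$, which is the integral in (c), satisfies $(\lambda_2-\lambda_1)I\le C(p)\lambda_1$. As $I\le1$, we conclude that $\lambda_2I\le(C(p)+1)\lambda_1$.
\end{proof}

\begin{corollary}\label{alt}
A nonnegative $Q$ has either a weighted spectral gap or a ground state, but not both. It has a ground state if and only if \eqref{eq} has exactly one positive supersolution up to a constant factor, and the ground state then solves \eqref{eq}. In this case a weight $W$ has the property \eqref{Poinc} if and only if $\lambda_2>0$.
\end{corollary}

\begin{proof}
Take $W$ as in the proof of (a). If $\lambda_1=0$, then by (b) the ground states are the positive multiples of $v$, and by (c) so are the positive supersolutions.

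If $\lambda_1>0$, then $Q$ has a weighted spectral gap, which excludes a ground state. Take a second weight $W'\le W$ which is not proportional to $W$. By the proof of (a), it satisfies $0<\lambda_1'<\lambda_2'$. The corresponding $v$ and $v'$ are positive supersolutions of \eqref{eq}. They are not proportional, since $\lambda_1W\ne\lambda_1'W'$.

Finally, suppose that $Q$ has a ground state, so that $\lambda_1=0$ for every weight. If \eqref{Poinc} holds, then the hyperplane argument above gives $\lambda_2\ge C^{-1}$. Conversely, let $\lambda_2>0$. If \eqref{Poinc} failed, there would be $u_k$ with $\|u_k\|=1$, $Q(u_k)\to0$ and $\int\psi u_k\dx\to0$. By \eqref{sharp} and \eqref{Dnorm}, a subsequence would converge to $v$ or to $-v$, contrary to $\int\psi v\dx\ne0$.
\end{proof}

\section{Optimality of the remainder}\label{sec:opt}

We call a function $\alpha$ of one variable \emph{admissible} if both $\alpha$ and $|\alpha|^{p-2}\alpha$ are of class $C^1$. Examples are the linear combinations of high powers of nonnegative smooth cutoff functions with disjoint supports.

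We begin with a one-dimensional model. For $p=2$ its construction reduces to the classical one of a weighted Poincar\'e inequality from the Stein kernel of a density.

\begin{lemma}\label{model}
Let $0<|t|<L$, and let $I$ be either $[-L,t]$ or $[t,L]$. Let $n$ be a positive continuous function on $I$, and let $\eps>0$. Then there exist an admissible $\alpha$ vanishing near the endpoints of $I$, a positive $\sigma\in C^\infty(I)$, and a constant $C_0$ such that
\begin{equation}\label{m1}
\int_In|F|^p\dd s\le\int_I\sigma R(F\alpha,F')\dd s+C_0|F(t)|^p
\end{equation}
for all Lipschitz functions $F$, and
\begin{equation}\label{m2}
\int_I\sigma R(s\alpha,1)\dd s\le\int_ID(s,t)\,n\dd s+\eps .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $(s,t,\alpha)\mapsto(-s,-t,-\alpha)$ reduces the lemma to the case $I=[t,L]$. By homogeneity, $\Phi_t(s):=t\Phi(s/t)$ is the maximal solution on $I$ of $y'=q(s,y)$, $y(t)=0$. It is positive for $s>t$, and $\Phi_t^p=D(\cdot,t)$.

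For $\delta>0$ let $\Psi$ be a solution on $I$ of
$$\Psi'=q(s,\Psi)+\delta,\qquad\Psi(t)=\delta .$$
Then $\Psi>\Phi_t$, since at a first point of contact we would have $\Psi'>\Phi_t'$. In particular, the graphs of these functions stay away from the origin. By the Arzel\`a--Ascoli theorem and the maximality of $\Phi_t$, we have $\Psi\to\Phi_t$ uniformly as $\delta\to0$. Fix $\delta$ such that $\int_In\Psi^p\dd s\le\int_ID(s,t)n\dd s+\eps/2$.

Since $\Psi'>q(s,\Psi)$, for each $s$ there is a real $\alpha$ with
\begin{equation}\label{touch}
R(s\alpha,1)<R(\Psi(s)\alpha,\Psi'(s)),
\end{equation}
and the same $\alpha$ works in a neighborhood of $s$. By compactness, some step function $\alpha(s)$ satisfies \eqref{touch} on all of $I$. We change it on a set of measure less than $\delta'$, without increasing $\sup|\alpha|$, so that it becomes admissible and vanishes near the endpoints.

Let $\zeta:=\Psi'/\Psi>0$. Let $z\mapsto p\,a(s)z-b(s)$ be the tangent line to the convex function $z\mapsto R(\alpha(s),z)$ at $z=\zeta(s)$. The functions $a$ and $b$ are continuous, $a>0$, and $1/a$ and $b$ are bounded independently of $\delta'$. By convexity and homogeneity,
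$$R(F\alpha,F')\ge a\,(|F|^p)'-b\,|F|^p,$$
with equality for $F=\Psi$. Put
$$P(s):=\int_s^Ln(\tau)\exp\Big(\int_s^\tau\frac ba\Big)\dd\tau,\qquad\sigma_0:=\frac Pa\ge0,$$
so that $P'+(b/a)P=-n$ and $P(L)=0$. Integration by parts gives
\begin{equation}\label{cal}
\int_I\sigma_0R(F\alpha,F')\dd s\ge\int_In|F|^p\dd s-P(t)|F(t)|^p,
\end{equation}
again with equality for $F=\Psi$.

Choose a smooth $\sigma$ with $\sigma_0<\sigma<\sigma_0+\delta'$. Then \eqref{m1} holds. Since $\sigma_0$ and $\alpha$ are bounded independently of $\delta'$, \eqref{touch} and the equality in \eqref{cal} yield
$$\int_I\sigma R(s\alpha,1)\dd s\le\int_I\sigma_0R(\Psi\alpha,\Psi')\dd s+O(\delta')\le\int_In\Psi^p\dd s+O(\delta').$$
For small $\delta'$ this gives \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
Choose $L$ so that $(-L,L)$ contains the support of $\nu$ and a minimizer $t_0$ of $\int D(s,t)\dd\nu(s)$. Let $n$ be a positive continuous probability density on $[-L,L]$, let $0<|t|<L$, and let $0<\eps<1$. At the end we shall let $n\dd s\to\nu$ weakly, $t\to t_0$ and $\eps\to0$. Take $\alpha$, $\sigma$ and a common $C_0$ from Lemma~\ref{model} on both sides of $t$. After a translation and a dilation we may assume that $\Omega$ contains the ball $B_5$ centered at the origin. We write $r=|x|$.

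\textbf{Step 1: the functional.} Let $e(s):=\exp\int_t^s\alpha$. Define a Lipschitz function $w$ as follows. Put $w=t$ for $2\le r\le3$. Continue $w$ on both sides as the increasing solution of
\begin{equation}\label{w}
r^{d-1}e(w)^p\,(w')^{p-1}=c\,\sigma(w)
\end{equation}
until it reaches $\pm L$, and keep it constant afterwards. We fix $c$ so large that this happens at radii $r_->1$ and $r_+<4$. Let $T:=\{r_-<r<2\}\cup\{3<r<r_+\}$.

Let $M>1$ and $0<l<1/4$, to be chosen later. Let $G:[0,1]\to[1,M]$ be a nondecreasing function with $G(0)=1$ and $G(1)=M$, whose derivative is admissible and supported in $(0,1)$. In $B_4$ we set
$$v:=\begin{cases}
e(w)&r\le2\text{ or }r\ge3,\\
G((r-2)/l)&2\le r\le2+l,\\
M&2+l\le r\le3-l,\\
G((3-r)/l)&3-l\le r\le3 .
\end{cases}$$
To extend $v$, take a smooth proper function $\varrho:\Omega\to[0,\infty)$ vanishing on $B_4$. By Sard's theorem there are disjoint nondegenerate compact intervals $I_1<I_2<\cdots$ of positive regular values of $\varrho$, tending to infinity. Outside $B_4$ let $v:=g(\varrho)$, where $g>0$ is nonincreasing, $g(0)=e(L)$, and $g'$ is admissible and supported in $\bigcup I_j$. The constant value $g_j$ of $g$ between $I_j$ and $I_{j+1}$ can be taken as small as we wish.

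By admissibility, $v$ and $|\nabla v|^{p-2}\nabla v$ are of class $C^1$. Thus $V:=v^{1-p}\Delta_pv$ is continuous, and \eqref{picone} gives
$$Q(vf)=E(f):=\int_\Omega R(f\nabla v,v\nabla f)\dx\ge0\qquad\forall f\in\Lip .$$
Let $0\le\eta_j\le1$ be a smooth function of $\varrho$, equal to $1$ for $\varrho\le\max I_j$ and to $0$ for $\varrho\ge\min I_{j+1}$. Then $E(\eta_j)=g_j^p\int|\nabla\eta_j|^p\dx$, and we choose the $g_j$ so that $E(\eta_j)\to0$. Hence $v$ is a ground state.

Define $W_*$ by $W_*v^pr^{d-1}=c\,n(w)w'$ in $T$ and $W_*=0$ elsewhere, and let $Z:=c\,|S^{d-1}|$. The image of $W_*v^p\dx$ under $w$ is $Zn\dd s$. By \eqref{w}, the change of variable $s=w(r)$ in $T$ gives, for $f=F(w)$,
\begin{equation}\label{change}
r^{d-1}R(fv_r,vf_r)\dd r=c\,\sigma R(F\alpha,F')\dd s .
\end{equation}
Since $\nabla w=0$ a.e.\ outside $T$, it follows from \eqref{m2} that
\begin{equation}\label{Ew}
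E(w)\le Z\Big(\int_{-L}^LD(s,t)\,n\dd s+2\eps\Big).
\end{equation}

\textbf{Step 2: a lower bound on a hyperplane.} Fix a nonzero $0\le\psi\in\core$ supported in $\{9/4<r<11/4\}$. We claim that $M$ and $l$ can be chosen so that
\begin{equation}\label{hyper}
\int W_*|u|^p\dx\le(1+\eps)Q(u)\qquad\text{if }u\in\core,\ \int\psi u\dx=0 .
\end{equation}
Let $f=u/v$. Since $v$ is radial in $B_4$, we have $R(f\nabla v,v\nabla f)\ge R(fv_r,vf_r)$ there. Applying \eqref{change} and \eqref{m1} along each ray, we obtain
\begin{equation}\label{rays}
\int W_*|u|^p\dx\le E(f)+cC_0\int_{S^{d-1}}\big(|f(2\theta)|^p+|f(3\theta)|^p\big)\dd\theta .
\end{equation}
In the shell $2+l<r<3-l$ the integrand of $E(f)$ is $M^p|\nabla f|^p$, and $\int\psi f\dx=0$. We use the Poincar\'e and trace inequalities in $\{9/4<r<11/4\}$, and then integrate along rays. This gives, with $C$ independent of $M$ and $l$,
$$\int_{S^{d-1}}|f((2+l)\theta)|^p\dd\theta\le CM^{-p}E(f).$$
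Next fix $\theta$, and let $F(\tau):=f((2+l\tau)\theta)$ for $0\le\tau\le1$. Put
$$Y:=\int_0^1R(FG',GF')\dd\tau=l^{p-1}\int_2^{2+l}R(fv_r,vf_r)\dd r .$$
By \eqref{R1} and $G\ge1$, we have $\int_0^1|F'|^p\dd\tau\le2^{-p}\max|F|^p+C_GY$. Hence $\max|F|\le2|F(1)|+2(C_GY)^{1/p}$, and so
$$\int_{S^{d-1}}|f(2\theta)|^p\dd\theta\le4^p\big(CM^{-p}+C_Gl^{p-1}\big)E(f).$$
The same bound holds on the sphere $r=3$. Since $cC_0$ does not depend on $M$, $G$ or $l$, \eqref{hyper} follows from \eqref{rays} if we take first $M$ large and then $l$ small.

\textbf{Step 3: conclusion.} Let $W_0$ be given by Lemma~\ref{local}, decreased so that $\int W_0v^p\dx\le Z$. Let $W_1$ be continuous, with $0\le W_1\le W_*$ and $\int(W_*-W_1)v^p\dx\le\eps Z$. Consider the weight $W:=W_1+\eps W_0$. It has $\lambda_1=0$, and $\lambda_2\ge(1+2\eps)^{-1}$ by \eqref{hyper}. The normalized ground state is $v/\|v\|$, and $\|v\|^p\ge(1-\eps)Z$. The measures $Wv^p\dx$ and $W_*v^p\dx$ differ by at most $2\eps Z$ in total variation.

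We have $Q(vw\eta_j)=E(w)+L^pE(\eta_j)$, and $w\eta_j\to w$ pointwise. Let $u$ be a fine mollification of $vw\eta_j/\|v\|$, with $j$ large. By \eqref{Ew},
$$\frac{Q(u)}{\lambda_2}\le\frac{1+2\eps}{1-\eps}\Big(\int_{-L}^LD(s,t)\,n\dd s+3\eps\Big).$$
The quotient of $u$ and $v/\|v\|$ is bounded by $L+1$, and it is as close to $w$ in $L^1(Wv^p\dx)$ as we wish.

Now let $n\dd s\to\nu$, $t\to t_0$ and $\eps\to0$ along a sequence. The distributions converge to $\nu$, and the upper limit of $Q_k(u_k)/\lambda_2^{(k)}$ is at most $\int D(s,t_0)\dd\nu$. The bound for the lower limit follows from \eqref{sharp}, because $\min_t\int D(s,t)\dd\nu$ is a weakly continuous function of the probability measure $\nu$ on $[-L-1,L+1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{largest}]
If \eqref{sharp} holds with $\tilde D$, then Theorem~\ref{opt} gives
$$\min_t\int\tilde D(s,t)\dd\nu\le\min_t\int D(s,t)\dd\nu$$
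for every compactly supported $\nu$. Take $\nu=(1-\eps)\delta_b+\eps\delta_a$. Then some $t_\eps$ satisfies
$$(1-\eps)\tilde D(b,t_\eps)+\eps\tilde D(a,t_\eps)\le\eps D(a,b).$$
As $\eps\to0$ this forces $t_\eps\to b$, and hence $\tilde D(a,b)\le D(a,b)$. The converse is clear.

The choice $\tilde D=S|a-b|^p$ gives the formula for $S_p$. By \eqref{Dsize}, $S_p>0$ exactly when $p\ge2$. Finally, $S_p\le\Phi'(1)^p=\inf_\alpha R(\alpha,1)\le R(-\frac12,1)=p2^{1-p}$.
\end{proof}

\begin{remark}
For $p\ge2$, the number $\Phi'(1)^p=\min_\alpha R(\alpha,1)$ is the constant in the ground state representation of Frank and Seiringer \cite{FS}. It describes $D$ only near the diagonal.
\end{remark}

\section{The fractional $p$-Laplacian}\label{sec:frac}

Let $0<\gamma<1$ and $V\in L^\infty_\loc(\Omega)$. In this section we write $[u]:=u(x)-u(y)$ and $\mathrm dJ:=|x-y|^{-d-\gamma p}\dx\dd y$, and we consider
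\begin{equation}\label{Qfrac}
Q(u):=\iint_{\Omega\times\Omega}|[u]|^p\dd J+\int_\Omega V|u|^p\dx .
\end{equation}
Integrating over $\R^d\times\R^d$ instead would only add a locally bounded function to $V$. Let
$$\mathcal T(u):=\Big(\int_\Omega\frac{|u(y)|^{p-1}}{(1+|y|)^{d+\gamma p}}\dd y\Big)^{1/(p-1)}.$$
Positive solutions and supersolutions are now a.e.\ positive functions $h\in W^{\gamma,p}_\loc(\Omega)$ with $\mathcal T(h)<\infty$. They are defined by means of
$$\Lambda_h(\varphi):=\iint|[h]|^{p-2}[h][\varphi]\dd J+\int Vh^{p-1}\varphi\dx .$$
By mollification, the inequalities for $Q$ and $\Lambda_h$ extend to the space $W_c^{\gamma,p}(\Omega)$ of compactly supported functions of class $W^{\gamma,p}$.

\begin{theorem}\label{frac}
Theorem~\ref{main} and Corollary~\ref{alt} hold for every nonnegative functional \eqref{Qfrac}, with the fractional $p$-Laplacian in place of $-\Delta_p$.
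\end{theorem}

We use the lattice inequality
\begin{equation}\label{lattice}
\Gamma:=|[u]|^p+|[w]|^p-|[\max\{u,w\}]|^p-|[\min\{u,w\}]|^p\ge0 .
\end{equation}
Indeed, $\Gamma=0$ unless $u-w$ has opposite signs at $x$ and $y$. If $u(x)\le w(x)$ and $u(y)\ge w(y)$, then
\begin{equation}\label{gain}
\Gamma=p(p-1)\int_{u(x)}^{w(x)}\!\int_{w(y)}^{u(y)}|\xi-\zeta|^{p-2}\dd\zeta\dd\xi .
\end{equation}

\begin{lemma}\label{fraclocal}
Let $Q\ge0$, let $\omega\Subset\Omega$ be open, let $B\Subset\Omega$ be a ball, and let $\delta>0$. There is $C$ with the following property. If $0\le u\in W_c^{\gamma,p}(\Omega)$ and $\tau>0$ satisfy $Q(u)\le\tau^p$ and $|B\cap\{u\le\tau\}|\ge\delta$, then
$$\mathcal T(u)+\|u\|_{W^{\gamma,p}(\omega)}\le C\tau .$$
\end{lemma}

\begin{proof}
We may assume that $\tau=1$.

\textbf{Step 1.} Fix $w\in\core$ with $0\le w\le2$ and $w=2$ on $B$. Since $Q\ge0$, we have $\iint\Gamma\dd J\le Q(u)+Q(w)\le C$. Let $x\in B$, $u(x)\le1$ and $u(y)\ge4$. Restricting \eqref{gain} to $1\le\xi\le2$ and $\frac34u(y)\le\zeta\le u(y)$, we get $\Gamma\ge c\,u(y)^{p-1}$. As $|x-y|\le C(1+|y|)$, it follows that $\mathcal T(u)\le C$.

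\textbf{Step 2.} Take $\theta\in\core$ with $0\le\theta\le1$, $|\nabla\theta|\le1$ and $\theta>0$ on $\overline\omega$. For a large integer $N$, put $\eta:=\theta^N$ and $\tilde u:=(1-\eta^p)u$. Since $Q(\tilde u)\ge0$, the function $\Delta:=|[u]|^p-|[\tilde u]|^p$ satisfies
$$\iint\Delta\dd J\le1+C\int\eta^pu^p\dx .$$
By symmetry it suffices to estimate $\Delta$ when $\theta(x)\ge\theta(y)$. Then
$$[\tilde u]=(1-\eta(x)^p)[u]-u(y)[\eta^p],\qquad0\le[\eta^p]\le p\,\eta(x)^{p-1}[\eta],$$
and convexity gives $\Delta\ge\eta(x)^p|[u]|^p-p^pu(y)^p[\eta]^p$. If $|x-y|\le\theta(x)/2$, then $\theta(y)\ge\theta(x)/2$. Since $[\eta u]=\eta(x)[u]+u(y)[\eta]$, we obtain in this case
$$|[\eta u]|^p\le2^p\Delta+C\,\theta(y)^{(N-1)p}u(y)^p|x-y|^p .$$
For the remaining pairs $|x-y|>\frac12\max\{\theta(x),\theta(y)\}$, and we use the bound
$$|[\eta u]|^p+|\Delta|\le C\big(\eta(x)^pu(x)+\eta(y)^pu(y)\big)\big(u(x)^{p-1}+u(y)^{p-1}\big).$$
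Such pairs satisfy $|x-y|\ge c\,\theta(x)(1+|y|)$, and the same with $x$ and $y$ exchanged. So the integral of the right hand side over them is at most
$$C\int\theta^{Np-\gamma p}u^p\dx+C\,\mathcal T(u)^{p-1}\int\theta^{Np-d-\gamma p}u\dx .$$
If $N(p-1)\ge d+\gamma p$, we conclude that $Y:=\|\eta u\|_{W^{\gamma,p}(\R^d)}$ satisfies
$$Y^p\le C\Big(1+Y+\int\theta^{(N-1)p}u^p\dx\Big).$$
Finally, $\theta^{N-1}u=(\eta u)^{1-1/N}u^{1/N}$. By H\"older's inequality the last integral is at most $C\|\eta u\|_{L^r}^{p-p/N}\mathcal T(u)^{p/N}$, where $r=r(N)>p$ tends to $p$ as $N\to\infty$. For large $N$ the fractional Sobolev embedding bounds this by $CY^{p-p/N}$. Hence $Y\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frac}]
Theorem~\ref{general} applies to \eqref{Qfrac}. The form \eqref{Q} was used in Section~\ref{sec:main} only to obtain \eqref{locest}, the fact that $v$ is a positive solution, and \eqref{trunc}. We verify these three points.

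\textbf{Step 1.} We prove \eqref{locest}. Let $\omega\supset\supp\psi$, and let $B$ be a ball on which $\psi\ge c>0$. We have $Q(u_+)+Q(u_-)\le Q(u)$. One of $u_\pm$, say $u_+$, vanishes on at least half of $B$. Lemma~\ref{fraclocal} then gives $\int_\omega u_+^p\dx\le CQ(u)$. Therefore
$$\int_Bu_-\dx\le C\Big(Q(u)^{1/p}+\Big|\int\psi u\dx\Big|\Big).$$
By Chebyshev's inequality the lemma applies to $u_-$, with $\tau$ a constant multiple of the right hand side. This proves \eqref{locest}.

\textbf{Step 2.} We show that $v$ is a positive solution for $Q_1=Q-\lambda_1\|\cdot\|^p$. We may assume that $v_k\to v$ a.e. By \eqref{lattice}, $Q_1(\min\{v_k,v_j\})\le Q_1(v_k)+Q_1(v_j)$. Letting $j\to\infty$ and using Fatou's lemma, we see that $z_k:=\min\{v_k,v\}$ belongs to $W^{\gamma,p}_c(\Omega)$ and that $Q_1(z_k)\to0$.

Since $z_k\le v$, Lemma~\ref{fraclocal} with large $\tau$ bounds $\mathcal T(z_k)$ and $\|z_k\|_{W^{\gamma,p}(\omega)}$. Hence $\mathcal T(v)<\infty$ and $v\in W^{\gamma,p}_\loc(\Omega)$. If $v$ vanished on a set of positive measure, the lemma would give $\mathcal T(v)\le C\tau$ for all $\tau>0$, contrary to $\|v\|=1$. So $v>0$ a.e.

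Let $\varphi\in C_0^\infty(\omega)$. Then $\liminf_k\big(Q_1(z_k+\varphi)-Q_1(z_k)\big)\ge0$, and
$$\big||[z_k+\varphi]|^p-|[z_k]|^p\big|\le C|[\varphi]|\big(|[z_k]|^{p-1}+|[\varphi]|^{p-1}\big).$$
On $\omega\times\omega$ we pass to the limit by H\"older's inequality and Vitali's theorem. Elsewhere we use $z_k\le v$, $\mathcal T(v)<\infty$ and dominated convergence. This yields
$$\iint\big(|[v+\varphi]|^p-|[v]|^p\big)\dd J+\int(V-\lambda_1W)\big(|v+\varphi|^p-v^p\big)\dx\ge0 .$$
Replacing $\varphi$ by $t\varphi$ and differentiating at $t=0$, we get the equation for $v$.

\textbf{Step 3.} We prove \eqref{trunc}. Suppose first that $\inf h>0$. Let $z:=\min\{u,h\}$ and $U:=\max\{u,h\}$. Then
$$\varphi:=\frac{u^p-z^p}{h^{p-1}}=\frac{U^p}{h^{p-1}}-h$$
is a nonnegative element of $W_c^{\gamma,p}(\Omega)$. The discrete Picone inequality \cite{BF,FS} states that $|[h]|^{p-2}[h]\,[U^p/h^{p-1}]\le|[U]|^p$ whenever $h>0$ and $U\ge0$. Together with \eqref{lattice}, it gives
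$$|[u]|^p-|[z]|^p\ge|[U]|^p-|[h]|^p\ge|[h]|^{p-2}[h][\varphi].$$
Hence $Q(u)-Q(z)\ge\Lambda_h(\varphi)\ge0$. In general, $h+\eps$ is a supersolution for the potential $V\,(h/(h+\eps))^{p-1}$. We apply the case just proved and let $\eps\to0$, using Fatou's lemma for the double integral and dominated convergence for the potential terms.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{opt} shows that $D$ is optimal for the class \eqref{Q}, and hence for the larger class \eqref{Qgen}. The examples that prove this are local.

\begin{problem}
For a fixed $\gamma\in(0,1)$, what is the optimal remainder for the functionals \eqref{Qfrac}?
\end{problem}

Step 3 in the proof of Lemma~\ref{triangle} uses the representation of $|A\xi|^p$ as an average of $p$-th powers of linear forms.

\begin{problem}
Find the optimal remainder when $|\nabla u|$ is replaced by a norm which does not embed isometrically into $L^p$.
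\end{problem}

\end{document}
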